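\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{para}{}[subsection]

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fq}{\mathfrak{q}}
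\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sRR}{\mathsf{RR}}
\newcommand{\sDT}{\mathsf{DT}}
\newcommand{\ahat}{\widehat{\mathsf{a}}}
\newcommand{\Ahat}{\widehat{\mathsf{A}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vl}{{\bm\lambda}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\CT}{CT}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\title{Flops in K-Theoretic Donaldson--Thomas Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the equivariant K-theoretic Donaldson--Thomas theory of a $3$-fold, with arbitrary descendent insertions, changes under the flop of a $(-1,-1)$-curve. The $3$-fold may be toric, or projective with any torus action, and need not be Calabi--Yau. The answer is a Fourier--Mukai transform corrected by an explicit infinite product built from vertex operators. In particular we prove, with its precise normalization, the flop invariance conjectured by Liu for the K-theoretic four-point function with four arbitrary legs. The main observation is that domino shuffling is compatible with the K-theoretic vertex measure.
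\end{abstract}

\section{Introduction}

Two $3$-folds related by a flop are expected to have the same enumerative geometry of curves. The basic case is the flop $X^+\dashrightarrow X^-$ of a rational curve with normal bundle $\cO(-1)^{\oplus2}$. In Gromov--Witten theory it is treated in \cite{LR} for primary insertions, and in \cite{CT,ILLW} with $\psi$-classes. On the sheaf-counting side, the finest invariants are the equivariant K-theoretic Donaldson--Thomas (DT) invariants of Nekrasov and Okounkov \cite{NO} together with their descendents, and much less is known. The flop formulas of which we are aware can be arranged as follows:
\[
\begin{array}{c|c|c}
\text{Insertions} & \text{Numerical or refined} & \text{Equivariant K-theory}\\ \hline
\text{No descendents on the curve} & \text{\cite{AK,Cal,HL,Ke,KM,Toda}} & \text{two legs \cite{KOO}}\\
\text{Arbitrary descendents} & \text{none} & \text{none}
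\end{array}
\]
Our goal is one formula for this flop which includes the whole right column and bottom row. It is stated in Section~\ref{sec:formula} (Theorem~\ref{thm:main}), and schematically reads
\begin{equation}\label{eq:schematic}
\inner{\sW^+\tau}_{X^+}=\inner{\sW^-\Phi\tau}_{X^-}.
\end{equation}
Here $\tau$ is any descendent insertion, $\Phi$ is the Bondal--Orlov equivalence \cite{BO}, and $\sW^\pm$ are explicit invertible operators which depend only on the flopped curves. The $3$-folds are either toric, or projective with an arbitrary torus action, and no Calabi--Yau condition is imposed. So the descendent theory of either side determines that of the other.

Our starting point is the paper \cite{Liu}. There Liu proposes that the four-point function $\sRR$ of the resolved conifold plays for $qq$-characters the role that the R-matrix plays for $q$-characters. As the analogue of unitarity, he conjectures that its lift to fully equivariant K-theoretic Pandharipande--Thomas (PT) theory is invariant under the flop \cite[Section~3.6.3]{Liu}. The cases listed there as known are two non-trivial legs \cite{KOO} and the refined limit \cite{AK}. Both rest on closed formulas for the vertex, and no such formula is available for the K-theoretic vertex with three legs. We prove the conjecture for four arbitrary legs (Theorem~\ref{thm:four}), with a necessary normalizing factor for each leg. This is the local form of \eqref{eq:schematic} with $\tau=1$. One consequence is that the K-theoretic partition function of a toric Calabi--Yau $3$-fold depends, up to explicit factors, only on its polygon and not on the triangulation (Corollary~\ref{cor:crepant}).

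The local computation is in Section~\ref{sec:shuffling} and needs no formula for the vertex. It uses the domino shuffling of \cite{EKLP}. Young \cite{Young} used shuffling to count Szendr\H{o}i's pyramid partitions \cite{Sz}, and each shuffle corresponds to one of the walls of Nagao and Nakajima \cite{NN}; see \cite{Nagao} for unweighted counts with legs. In those works a tiling has a weight which is a product of local terms. The K-theoretic weight is not local at all. We show that, within one shuffle, it is nevertheless a ratio of Cauchy-type determinants. The effect of the shuffle on all descendents then follows from the residue theorem in one variable.

The resulting operators have the general shape of the wall-crossing formulas of Joyce \cite{Joyce} and of Kuhn, Liu and Thimm \cite{KLT2}. The latter concern equivariant Calabi--Yau categories, and we use neither. To reach arbitrary projective $3$-folds, Section~\ref{sec:nontoric} instead degenerates to the normal cone, as in \cite{HL,LR}, and uses the toric result to control the local piece. We use the DT/PT vertex correspondence \cite{KLT1} only to translate statements without descendents into PT theory. Flops of curves with other normal bundles are not treated here.

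\section{The flop formula}\label{sec:formula}

\subsection{The setup}

\begin{para}
Characters of a torus are Laurent polynomials or rational functions. A coordinate and its weight are denoted by the same letter, so $\bC[t]$ has character $1/(1-t)$. The Adams operation $\psi^m$ raises all weights to the $m$-th power, and $\overline F\coloneqq\psi^{-1}F$. The rank $\rk F$ of a Laurent polynomial is its value at $1$. For a Laurent polynomial without constant term, set
\[
\ahat\Big(\sum_t n_t\,t\Big)\coloneqq\prod_t[t]^{-n_t},\qquad [t]\coloneqq t^{1/2}-t^{-1/2}.
\]
\end{para}

\begin{para}
Let $X$ be a smooth complex $3$-fold with an action of a torus $\sT$, of one of two types:
\begin{itemize}\itemsep=0pt
\item[(P)] $X$ is projective, and $\sT$ is arbitrary, possibly trivial;
\item[(T)] $X$ is quasi-projective and toric, covered by charts $\bC^3$, and $\sT=(\bC^\times)^3$.
\end{itemize}
Curve classes are recorded in $\Hom(\Pic X,\bZ)$. Let $\Hilb(X,\beta,\nu)$ be the Hilbert scheme of proper subschemes $Z\subset X$ of dimension $\le1$ and class $\beta$ with $\chi(\cO_Z)=\nu$, and let $\cI$ be the universal ideal sheaf. The virtual tangent bundle is $T^\vir=\chi(\cO,\cO)-\chi(\cI,\cI)$, where $\chi$ is taken along $X$ \cite{MNOP1}.

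\begin{Definition}
The \emph{descendent algebra} $\bD(X)$ is the commutative algebra generated over $\bQ$ by square roots of characters of $\sT$ and by symbols $p_m(\gamma)$, for $m\in\bZ\setminus\{0\}$ and $\gamma\in K_\sT(X)$. The symbols are additive in $\gamma$, and $p_m(t\gamma)=t^mp_m(\gamma)$ for a character $t$. On Hilbert schemes, $p_m(\gamma)$ is realized as $\psi^m\chi(\cI\otimes\gamma)$. For $\tau\in\bD(X)$, set
\begin{equation}\label{eq:invariants}
\inner{\tau}_X\coloneqq\sum_{\beta,\nu}\fq^\nu Q^\beta\int_{[\Hilb(X,\beta,\nu)]^\vir}\Ahat\big(T^\vir\big)\ch(\tau).
\end{equation}
\end{Definition}

The integral is in completed equivariant cohomology, and $\Ahat$ is the usual $\widehat A$-class. By virtual Riemann--Roch \cite{FG}, it equals the K-theoretic invariant $\chi(\widehat\cO^\vir\otimes\tau)$ of \cite{NO}. Writing it as an integral spares us a choice of square root of the virtual canonical bundle. In type (T), integrals and Euler characteristics are defined by localization, and a fixed point contributes $\ahat(T^\vir)\,\tau$.

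Modulo arbitrarily high degree, each $\ch_j$ is a linear combination of the $\ch\circ\,\psi^m$. Hence, for trivial $\sT$, the cohomological descendent invariants of algebraic classes occur among the coefficients of \eqref{eq:invariants}.
\end{para}

\begin{para}\label{par:flop}
Let $C^+\subset X^+$ be a smooth rational curve with normal bundle $\cO(-1)^{\oplus2}$. It is rigid, hence $\sT$-invariant. Its blow-up $\pi_+\colon\widetilde X\to X^+$ has exceptional divisor $D=\bP^1\times\bP^1$. Let $\pi_-\colon\widetilde X\to X^-$ contract the other ruling of $D$, onto a curve $C^-$. We assume that $X^+$ and $X^-$ are both of type (P) or both of type (T).

The map $\Phi\coloneqq\pi_{-*}\pi_+^*$ is an isomorphism on K-theory \cite{BO}, and so induces $\Phi\colon\bD(X^+)\to\bD(X^-)$. Proper transform identifies the Picard groups, and then $[C^-]=-[C^+]$. Set
\[
A_\pm\coloneqq Q^{[C^\pm]},\qquad A\coloneqq A_+=A_-^{-1}.
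\]
The canonical bundle of $X^\pm$ is trivial on $C^\pm$. Its weight there is the same for both signs, and we call it $\kappa$.

For later use, choose ample classes $H^\pm$ on $X^\pm$ having the same degree $\ell$ on $C^\pm$. Then $H\coloneqq H^++H^-$ has degree zero on $C^\pm$, and
\begin{equation}\label{eq:H}
\pi_\pm^*H=\widetilde H+\ell D,\qquad\text{where }\widetilde H\coloneqq\pi_+^*H^++\pi_-^*H^-\text{ is ample}.
\end{equation}
In particular $H$ has positive degree on every other complete irreducible curve.
\end{para}

\subsection{An explicit operator formula}

\begin{para}\label{par:operators}
We define operators on $\bD(X^\pm)$, dropping the sign from the notation. For $n\ge0$, let $\cS_n$ be the line bundle of degree $-n-1$ on $C$, with any linearization, viewed as a sheaf on $X$. Let $R_{n,m}\coloneqq p_m(-\kappa\cS_n^\vee)$, where ${}^\vee$ is the derived dual on $X$. Set
\begin{equation}\label{eq:Y}
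\sY_n(u;h)\coloneqq\frac{1}{[h]}\left(h^{-\frac n2}\exp\sum_{m>0}\frac{h^m-1}{m}R_{n,-m}u^m-h^{\frac n2}\exp\sum_{m>0}\frac{h^{-m}-1}{m}R_{n,m}u^{-m}\right).
\end{equation}
The coefficient of each power of $u$ in the parentheses is divisible by $[h]$. So $\sY_n$ has coefficients in $\bD(X)[h^{\pm1/2}]$, and $h$ may be specialized to any character, including $1$.

For a class $\cG$ supported on $C$, let $\tau(\cI+u\cG)$ be the Laurent polynomial in $u$ obtained from $\tau$ by the substitution
\[
p_m(\gamma)\mapsto p_m(\gamma)+u^m\,\psi^m\chi(\cG\otimes\gamma).
\]

\begin{Definition}
For $n\ge0$ and $k\ge1$, with $\CT_u$ denoting the coefficient of $u^0$, let
\begin{gather*}
\sD_{n,k}\,\tau\coloneqq\CT_u\Big(\sY_n\big(u;\kappa^k\big)\cdot\tau\big(\cI+u(1+\kappa+\dots+\kappa^{k-1})\cS_n\big)\Big),\\
\sW_n^\pm\coloneqq\exp\sum_{k\ge1}\frac1k\left(\frac{(-\fq)^n}{A_\pm}\right)^k\sD^\pm_{n,k}.
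\end{gather*}
Set $\sW^+\coloneqq\cdots\sW_2^+\sW_1^+\sW_0^+$ and $\sW^-\coloneqq\cdots\sW_2^-\sW_1^-$.
\end{Definition}

A change in the linearization of $\cS_n$ only rescales $u$, so it does not affect these operators. The products converge $\fq$-adically and are invertible. The factor with $n=0$ appears on one side only because $\Phi$ is not symmetric in the two sides.
\end{para}

\begin{para}
The proof of the following occupies Sections~\ref{sec:shuffling} and~\ref{sec:nontoric}.

\begin{Theorem}\label{thm:main}
For every $\tau\in\bD(X^+)$,
\[
\inner{\sW^+\tau}_{X^+}=\inner{\sW^-\Phi\tau}_{X^-}.
\]
More precisely, for each coset $\beta+\bZ[C^+]$ and each $M$, only finitely many Hilbert schemes of $X^\pm$ with class in this coset and $\nu\le M$ are non-empty. On each coset, the formula is an equality of Laurent series in $\fq$ whose coefficients are Laurent series in $A^{-1}$.
\end{Theorem}

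\begin{Example}
Let $\sT$ be trivial. Then $\sY_n=-n+\sum_{m\ne0}R_{n,m}u^{-m}$ and $\chi(\cS_n\otimes\cS_{n'}^\vee)=0$. With $z_n\coloneqq(-\fq)^n/A$,
\[
\sW^+p_m(\gamma)=\prod_{n\ge1}(1-z_n)^n\cdot\bigg(p_m(\gamma)+\sum_{n\ge0}\frac{z_n}{1-z_n}\,\chi(\cS_n\otimes\gamma)\,R_{n,m}\bigg).
\]
So an insertion which meets the curve is corrected by insertions supported on the curve.
\end{Example}
\end{para}

\begin{para}
For insertions which avoid the curve, the operators are scalars. Let
\[
\sZ(A)\coloneqq\prod_{n\ge1}\prod_{i=1}^n\Big(1-A(-\fq)^n\kappa^{\frac{n+1}2-i}\Big).
\]

\begin{Corollary}\label{cor:away}
If $\tau$ is a polynomial in classes $p_m(\gamma)$ with $\gamma|_{C^+}=0$, then
\[
\frac{\inner{\tau}_{X^+}}{\sZ(A_+)}=\frac{\inner{\Phi\tau}_{X^-}}{\sZ(A_-)},
\]
and only finitely many classes in each coset $\beta+\bZ[C^+]$ occur.
\end{Corollary}

\begin{proof}
We have $\chi(\cS_n^+\otimes\gamma)=0$. Also $\chi(\cS^-_n\otimes\Phi\gamma)=\chi(\pi_-^*\cS_n^-\otimes\pi_+^*\gamma)=0$, because $\pi_+^*\gamma|_D=0$. So $\sD^\pm_{n,k}$ multiplies $\tau$, resp.\ $\Phi\tau$, by $-[\kappa^{nk}]/[\kappa^k]$, and $\sW^\pm$ multiplies it by $\sZ(A_\pm^{-1})$. Now divide Theorem~\ref{thm:main} by $\sZ(A)\sZ(A^{-1})$. In each coset, the powers of $A$ are bounded below on the left and bounded above on the right.
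\end{proof}

\begin{Corollary}\label{cor:crepant}
Let $X$ be a projective toric crepant resolution of an affine Gorenstein toric $3$-fold with a fixed point, and write $\log\inner{1}_X=\sum_\beta F_\beta(X)Q^\beta$. Then $F_\beta(X)+F_{-\beta}(X)$ does not depend on the resolution. The same is true in PT theory.
\end{Corollary}

\begin{proof}
The resolutions correspond to the chambers of the secondary fan inside a convex cone, and adjacent chambers differ by flipping a diagonal \cite[Chapter~15]{CLS}. Such a flip is a flop as in Section~\ref{par:flop}. By Corollary~\ref{cor:away} it changes $\log\inner{1}$ by $\log\sZ(A^{-1})-\log\sZ(A)$, which is odd under $\beta\mapsto-\beta$. By \cite{KLT1}, passing to PT theory only removes $F_0$.
\end{proof}
\end{para}

\subsection{The four-point function}

\begin{para}\label{par:conifold}
Give the coordinates $a_1,a_2$ of $\bC^4$ \emph{charge} $1$ and the coordinates $b_1,b_2$ charge $-1$. The two resolved conifolds are
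\[
U^+\coloneqq\{(a_1,a_2)\ne0\}/\bC^\times,\qquad U^-\coloneqq\{(b_1,b_2)\ne0\}/\bC^\times,
\]
and $\kappa=a_1a_2b_1b_2$. Write $i'\coloneqq3-i$. There are four non-compact invariant curves, or \emph{legs}, given by $a_{i'}=b_{j'}=0$ for $i,j\in\{1,2\}$. The toric chart containing the leg $(i,j)$ has coordinates
\[
(x,y,z)\coloneqq(a_ib_j,\ a_{i'}/a_i,\ a_ib_{j'})\ \text{ on }U^+,\qquad(x,\ xy,\ z/x)\ \text{ on }U^-.
\]
Fix four partitions $\vl=(\lambda_{ij})$. A box $(\rho,\sigma)\in\lambda_{ij}\subset\bZ_{\ge0}^2$ stands for the monomial $a_{i'}^\rho b_{j'}^\sigma$.

Let $\sRR^\pm_\vl(A)$ be the equivariant K-theoretic PT four-point function of $U^\pm$ with these legs \cite[Section~3.6.1]{Liu}. It is the sum, over a partition $\mu$ on $C^\pm$, of $A^{|\mu|}$ times two PT vertices and one edge term. Set $\widetilde\sRR{}^\pm_\vl\coloneqq\sRR^\pm_\vl/\sRR^\pm_{\varnothing}$.
\end{para}

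\begin{para}
For a partition $\lambda$ with $B\coloneqq\sum_{(\rho,\sigma)\in\lambda}y^\rho z^\sigma$, let
\[
F_\lambda(y,z)\coloneqq B+\frac{\overline B}{yz}-B\overline B\,\frac{(1-y)(1-z)}{yz}
\]
be the tangent character of the Hilbert scheme of points of $\bC^2$ at $\lambda$. For the leg $(i,j)$, with $\lambda=\lambda_{ij}$, define
\[
\varphi_{ij}\coloneqq A^{|\lambda|}\,\fq^{\sum_{(\rho,\sigma)\in\lambda}(\sigma-\rho)}\;\ahat\left(\frac{F_\lambda(xy,z/x)-F_\lambda(y,z)}{1-x}\right).
\]
The argument of $\ahat$ has no constant term, since $F_\lambda$ has none.

\begin{Theorem}\label{thm:four}
For any four partitions, $\widetilde\sRR{}^+_\vl(A)$ is a polynomial in $A$ of degree at most $\sum|\lambda_{ij}|$, and
\[
\widetilde\sRR{}^+_\vl(A)=\prod_{i,j}\varphi_{ij}\cdot\widetilde\sRR{}^-_\vl\big(A^{-1}\big).
\]
\end{Theorem}

The factors $\varphi_{ij}$ are not written in the conjecture of \cite{Liu}, but they cannot be omitted. For a single box on one leg, $\widetilde\sRR{}^+$ is the one-leg vertex times $1+A[z]/[xy]$, and $\varphi=A[z]/[xy]$. The factors record the change in the normal bundle of each leg, which is why they disappear in Corollary~\ref{cor:away}.
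\end{para}

\section{Domino shuffling}\label{sec:shuffling}

\subsection{The local statement}

\begin{para}
Let $\Bbbk$ be the field of rational functions in the square roots of $a_1,a_2,b_1,b_2$. We identify a set of monomials with its sum in $\Bbbk$, when this sum is a rational function. On both $U^+$ and $U^-$, let $\cO(m)$ be the line bundle whose sections have charge $m$. It has degree $\pm m$ on $C^\pm$.

Fix $\vl$. Let $I_{ij}\subset\bC[a_1,a_2,b_1,b_2]$ be generated by the $a_{i'}^\rho b_{j'}^\sigma$ with $(\rho,\sigma)\notin\lambda_{ij}$. Let $\cJ$ be the set of monomials in $\bigcap I_{ij}$, and $\cJ_m\subset\cJ$ those of charge $m$. Since $a_i$ and $b_j$ are non-zero-divisors modulo $I_{ij}$, for a Laurent monomial $t$ and $k\ge0$ we have
\begin{equation}\label{eq:saturated}
a_1^kt,\ a_2^kt\in\cJ\ \Longrightarrow\ t\in\cJ,\qquad\quad b_1^kt,\ b_2^kt\in\cJ\ \Longrightarrow\ t\in\cJ.
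\end{equation}
Let $\fI^\pm$ be the set of invariant ideal sheaves on $U^\pm$ which agree, away from $C^\pm$, with the sheaf defined by $\cJ$. By \eqref{eq:saturated}, for $\cI\in\fI^\pm$ the monomials in $H^0(\cI(m))$ form a cofinite subset of $\cJ_m$. Also $H^1(\cI(m))$ is finite-dimensional.

\begin{Definition}
A \emph{state} is a pair $(J_{-1},J_0)\in\Bbbk^2$ such that each $J_m-\cJ_m$ is a Laurent polynomial of charge $m$ with integer coefficients. The state of $\cI\in\fI^\pm$ is given by $J_m=\chi(\cI(m))$.
\end{Definition}
\end{para}

\begin{para}
We work on $U^+$ until Section~\ref{par:other-side}. Extend each state to a sequence $(J_m)_{m\in\bZ}$ by the Koszul relation
\begin{equation}\label{eq:koszul}
J_{m+1}-(a_1+a_2)J_m+a_1a_2J_{m-1}=0.
\end{equation}
Any two consecutive terms determine the state, and we may write $J_m=a_1^mI_1+a_2^mI_2$ with $I_i\in\Bbbk$. For $\cI\in\fI^+$, we have $J_m=\chi(\cI(m))$ for all $m$, and $I_i$ is the character of $\cI$ on the chart $a_i\ne0$. Set
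\begin{gather*}
\omega\coloneqq a_1+a_2-a_1a_2(b_1+b_2),\\
\Xi(J,J')\coloneqq(1-\overline\kappa)\big(J\overline J+J'\overline{J'}\big)-\overline\omega\,\overline JJ'+\overline\kappa\,\omega\,J\overline{J'}.
\end{gather*}

\begin{Lemma}\label{lem:euler}
The quantity $\Xi\coloneqq\Xi(J_n,J_{n+1})$ is independent of $n$. For $\cI$ in either $\fI^+$ or $\fI^-$, we have $\chi(\cI,\cI)=\Xi(J_{-1},J_0)$.
\end{Lemma}

\begin{proof}
Let $P_i\coloneqq(1-a_{i'}/a_i)(1-a_ib_1)(1-a_ib_2)$. Expanding both sides shows that
\[
(1-\overline\kappa)(1+a_j/a_i)-\overline\omega\,a_j+\overline\kappa\,\omega/a_i=\delta_{ij}\overline{P_i}.
\]
Hence $\Xi(J_n,J_{n+1})=\sum_iI_i\overline{I_i}\,\overline{P_i}$. This is the localization formula for $\chi(\cI,\cI)$ on $U^+$. The exchange $a\leftrightarrow b$ sends $\omega$ to $-\kappa\overline\omega$. So $\Xi$ is invariant under this exchange combined with $J\leftrightarrow J'$, which gives the claim on $U^-$.
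\end{proof}

Take $\cS_n=\cO_{C^+}(-n-1)$. Adding $K\cdot\cS_n$ to a K-theory class fixes $J_n$ and adds $K$ to $J_{n+1}$. By \eqref{eq:koszul} and the Koszul resolution of $C^+=\{b_1=b_2=0\}$,
\begin{equation}\label{eq:R}
R_n\coloneqq(1-\kappa)J_{n+1}-\omega J_n
\end{equation}
equals $-\kappa\,\chi(\cS_n,\cI)$ for $\cI\in\fI^+$. This has rank $-n$ by Riemann--Roch, as $\cI$ has rank $1$ and $c_1(\cI)=0$. Since $1-\kappa$ and $\omega$ have rank zero, $R_n$ is a Laurent polynomial of rank $-n$ for every state.
\end{para}

\begin{para}
Because the legs are infinite, weights must be regularized.

\begin{Definition}
A \emph{regularization} consists of a state $(O_{-1},O_0)$ and an element $T_\circ\in\Bbbk$ such that $T_\circ-\chi(\cI,\cI)$ is a Laurent polynomial without constant term for all $\cI$ in $\fI^+$ and $\fI^-$. Given one, attach to each state the integers $\nu$ and $d$ determined by $\nu+md=\rk(O_m-J_m)$, and the \emph{weight}
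\[
\fq^\nu A^d\;\ahat(T_\circ-\Xi)
\]
whenever this is defined.
\end{Definition}

The bundles $\cO(-1)$ and $\cO$ form a basis of the equivariant K-theory of both $U^+$ and $U^-$. They are preserved by $\Phi$, because $\pi_+^*\cO(-1)=\pi_-^*\cO(-1)\otimes\cO(D)$ and $R\pi_{-*}\cO(D)=\cO$. So let $\bD$ be the polynomial ring over $\Bbbk$ on all the $p_m(\cO(-1))$ and $p_m(\cO)$. Both $\sW^+$ and $\sW^-$ are defined on $\bD$. We evaluate $\tau\in\bD$ at a state by $p_m(\cO(j))\mapsto\psi^mJ_j$. Let $\inner{\tau}_\pm$ be the sum over $\fI^\pm$ of the weight times the value of $\tau$.

\begin{Theorem}\label{thm:local}
For each $M$, only finitely many sheaves in $\fI^\pm$ have $\nu\le M$. For every regularization and every $\tau\in\bD$,
\[
\inner{\sW^+\tau}_+=\inner{\sW^-\tau}_-.
\]
\end{Theorem}

We will show that each side equals the same sum over an intermediate set of objects.
\end{para}

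\subsection{Layers}

\begin{para}
The intermediate objects are as follows.

\begin{Definition}
A \emph{layer} of charge $n$ is a cofinite subset $L\subset\cJ_n$ with $a_ib_jL\subset L$ for all $i,j$. A \emph{configuration of level $n$} is a pair $(L_n,L_{n+1})$ of layers of charges $n$ and $n+1$ such that
\[
a_iL_n\subset L_{n+1},\qquad b_jL_{n+1}\subset L_n\qquad\text{for all }i,j.
\]
Its state is the one with $J_n=L_n$ and $J_{n+1}=L_{n+1}$.
\end{Definition}

Modulo powers of $\kappa$, the Laurent monomials of charges $n$ and $n+1$ form a square lattice. The lowest element of a configuration above each lattice point is the height function of a domino tiling. A shuffle keeps $L_n$ and trades $L_{n-1}$ for $L_{n+1}$. We will not need this dictionary.
\end{para}

\begin{para}
For a layer $L$ of charge $n$, set $L^\uparrow\coloneqq a_1L\cup a_2L$ and $L^\downarrow\coloneqq a_1^{-1}L\cap a_2^{-1}L$.

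\begin{Lemma}\label{lem:layers}
The pairs $(L^\downarrow,L)$ and $(L,L^\uparrow)$ are configurations with the same state, called the \emph{core} of $L$. There are monomials $v_1,\dots,v_r,w_1,\dots,w_s$, pairwise distinct modulo powers of $\kappa$, such that:
\begin{itemize}\itemsep=0pt
\item[(i)] the configurations $(L,L')$ are obtained by adding to $L^\uparrow$ an arbitrary subset of the $v_i/\kappa$;
\item[(ii)] the configurations $(L',L)$ are obtained by removing from $L^\downarrow$ an arbitrary subset of the $w_l/(a_1a_2)$;
\item[(iii)] at the core, $R_n=\sum v_i-\sum w_l$. In particular $s-r=n$.
\end{itemize}
\end{Lemma}

\begin{proof}
The inclusions required of $(L,L')$, resp.\ $(L',L)$, are
\begin{gather}
a_1L\cup a_2L\ \subset\ L'\ \subset\ b_1^{-1}L\cap b_2^{-1}L,\label{eq:up}\\
\kappa b_1^{-1}L\cup\kappa b_2^{-1}L\ \subset\ a_1a_2L'\ \subset\ a_1L\cap a_2L.\label{eq:down}
\end{gather}
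Any $L'$ satisfying one of these is a layer. Indeed, it lies in $\cJ$ by \eqref{eq:saturated}. It is cofinite because a monomial of $\cJ$ with a sufficiently large exponent of some variable stays in $\cJ$ after division by that variable. Inclusion-exclusion gives $L^\uparrow+a_1a_2L^\downarrow=(a_1+a_2)L$. This is \eqref{eq:koszul}, so the two states agree.

Consider one coset $t\kappa^\bZ$ of Laurent monomials of charge $n+1$. The sets $a_iL$ and $b_j^{-1}L$ meet it in rays, starting at $t\kappa^{e_i}$ and $t\kappa^{f_j}$ say. From $a_ib_jL\subset L$ and $a_{i'}b_{j'}L\subset L$ we get $f_j\le e_i\le f_j+1$. Choose $t$ so that $\min(e_1,e_2)=0$. Since $\omega=a_1+a_2-\kappa(b_1^{-1}+b_2^{-1})$, the coset contributes
\[
t\left(1+\frac{\kappa^{f_1+1}+\kappa^{f_2+1}-\kappa^{e_1}-\kappa^{e_2}}{1-\kappa}\right)
\]
to $R_n=(1-\kappa)L^\uparrow-\omega L$. Up to order there are four cases:
\[
\begin{array}{c|c|c|c|c}
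e_1,e_2&f_1,f_2&\text{optional in \eqref{eq:up}}&\text{optional in \eqref{eq:down}}&\text{contribution to }R_n\\\hline
0,0&-1,-1&t/\kappa&\text{none}&t\\
0,0&0,0&\text{none}&t&-t\\
0,0&-1,0&\text{none}&\text{none}&0\\
0,1&0,0&\text{none}&\text{none}&0
\end{array}
\]
Let the $v_i$ be the monomials $t$ of the first kind and the $w_l$ those of the second kind. There are finitely many, since all the layers $L'$ are cofinite in $\cJ_{n\pm1}$.
\end{proof}

For subsets $I\subset\{1,\dots,r\}$ and $I'\subset\{1,\dots,s\}$, write $v_I\coloneqq\sum_{i\in I}v_i$ and $w_{I'}\coloneqq\sum_{l\in I'}w_l$. By \eqref{eq:koszul}, the states in (i) and (ii) arise from the core by keeping $J_n$ and adding to $J_{n+1}$ the character
\begin{equation}\label{eq:K}
K=\overline\kappa\,v_I,\qquad\text{resp.}\qquad K=w_{I'}.
\end{equation}
Such a step changes $(\nu,d)$ by $\rk K\cdot(n,-1)$.
\end{para}

\begin{para}
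At high level, configurations become ideal sheaves. Let $\nu_0\coloneqq\rk(O_0-\cJ_0)$.

\begin{Lemma}\label{lem:limit}
For each $n\ge-1$ and each $M$, only finitely many configurations of level $n$ have $\nu\le M$, and none has $\nu<\nu_0$. For $n\ge0$, the configurations of level $n$ with $\nu\le\nu_0+n$ are in state-preserving bijection with the sheaves in $\fI^+$ with $\nu\le\nu_0+n$.
\end{Lemma}

\begin{proof}
At levels $-1$ and $0$ we have $\nu=\nu_0+|\cJ_0\setminus L_0|$. There are finitely many layers $L_0$ of given colength, because $\cJ_0$ spans a finitely generated module over the ring of charge zero. Each $L_0$ lies in finitely many configurations by Lemma~\ref{lem:layers}. For $n\ge1$, the map $(L,L')\mapsto(L^\downarrow,L)$ from level $n$ to level $n-1$ is finite-to-one and does not increase $\nu$. The first claim follows by induction.

Let $m>n$, and take a configuration of level $m-1$ or $m$ with $\nu\le\nu_0+n$. Its state must be the core of its layer of charge $m$, since otherwise that core would have $\nu\le\nu_0+n-m<\nu_0$. So the set of states with $\nu\le\nu_0+n$ is the same at all levels $\ge n$. Each such state comes from a sequence of layers with $L_{m+1}=L_m^\uparrow$ for $m>n$.

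Now $U^+$ is $\Proj$ of the ring of non-negative charge. By Serre's theorems, any sequence of layers with $L_{m+1}=L_m^\uparrow$ for $m\gg0$ defines a sheaf $\cI\in\fI^+$ such that $L_m$ spans $H^0(\cI(m))$ and $H^1(\cI(m))=0$ for $m\gg0$. Conversely, every $\cI\in\fI^+$ arises in this way, so its state is that of a configuration of every sufficiently high level. Finally, a state determines the configuration of a given level, and hence the sheaf.
\end{proof}
\end{para}

\subsection{One shuffle}

\begin{para}
Fix a layer $L$ of charge $n\ge0$, with $v_i$ and $w_l$ as in Lemma~\ref{lem:layers}. Introduce the Cauchy--Vandermonde product
\[
\Delta\coloneqq\frac{\prod_{i<j}[v_i/v_j]\prod_{k<l}[w_k/w_l]}{\prod_{i,l}[w_l/v_i]}.
\]
Viewing the $v_i$ and $w_l$ as independent variables, let $\mathsf V_i$ be the shift $v_i\mapsto v_i/\kappa$ and $\mathsf U_l$ the shift $w_l\mapsto\kappa w_l$. Since the actual monomials are distinct modulo powers of $\kappa$, they can be substituted into all the expressions below. Let $z_n\coloneqq(-\fq)^n/A$.

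\begin{Lemma}\label{lem:weights}
The weight of every configuration of level $\ge-1$ is defined. The two states in \eqref{eq:K} have the weight of the core multiplied by
\[
(-z_n)^{|I|}\,\frac{\big(\prod_{i\in I}\mathsf V_i\big)\Delta}{\Delta},\qquad\text{resp.}\qquad(-z_n)^{|I'|}\,\frac{\big(\prod_{l\in I'}\mathsf U_l\big)\Delta}{\Delta}.
\]
\end{Lemma}

\begin{proof}
Adding $K$ to $J_{n+1}$ changes $-\Xi$ by
\[
\overline\kappa R_n\overline K-K\overline{R_n}-(1-\overline\kappa)K\overline K.
\]
By Lemma~\ref{lem:layers}(iii), in the two cases this is $G-\overline\kappa\,\overline G$, where
\[
G=\sum_{i\in I,\,j\notin I}\frac{v_j}{v_i}-\sum_{i\in I,\,l}\frac{w_l}{v_i},\qquad\text{resp.}\qquad G=\sum_{l\in I',\,k\notin I'}\frac{w_l}{w_k}-\sum_{l\in I',\,i}\frac{w_l}{v_i}.
\]
No term of $G$ is a power of $\kappa$. So on configurations which share a layer, the values of $\Xi$ differ by Laurent polynomials without constant term. Iterating $L\mapsto L^\uparrow$ joins any configuration to the state of a sheaf in $\fI^+$, as in the proof of Lemma~\ref{lem:limit}. Hence all weights are defined.

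For a monomial $t$ we have $\ahat(t-\overline\kappa\,\overline t)=-[\kappa t]/[t]$. Therefore $\ahat(G-\overline\kappa\,\overline G)$ is $(-1)^{\rk G}$ times the stated ratio of $\Delta$'s. Since $s-r=n$, we have $\rk G\equiv(n+1)\rk K$ modulo $2$. The monomial $\fq^\nu A^d$ is multiplied by $(\fq^n/A)^{\rk K}$. Finally $(-1)^{n+1}\fq^n/A=-z_n$.
\end{proof}
\end{para}

\begin{para}
By \eqref{eq:R}, $\bD$ is also the polynomial ring on the $p_m(\cO(n))$ and the $R_{n,m}$. Define a homomorphism $\epsilon$ from $\bD$ to Laurent polynomials in the independent variables $v_i,w_l$ by
\[
\epsilon\big(p_m(\cO(n))\big)\coloneqq\psi^mL\in\Bbbk,\qquad\epsilon(R_{n,m})\coloneqq\sum_iv_i^m-\sum_lw_l^m.
\]
Adding $K$ to $J_{n+1}$ adds $(1-\kappa)K$ to $R_n$. So the value of $\tau$ at the states in \eqref{eq:K} is $(\prod_{i\in I}\mathsf V_i)\,\epsilon(\tau)$, resp.\ $(\prod_{l\in I'}\mathsf U_l)\,\epsilon(\tau)$.

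\begin{Lemma}\label{lem:residue}
For all $\tau\in\bD$ and $k\ge1$,
\[
\epsilon(\sD_{n,k}\tau)=\Delta^{-1}\Big(\sum_i\mathsf V_i^k-\sum_l\mathsf U_l^k\Big)\big(\Delta\,\epsilon(\tau)\big).
\]
\end{Lemma}

\begin{proof}
Let $h\coloneqq\kappa^k$. The substitution in the definition of $\sD_{n,k}$ fixes $p_m(\cO(n))$ and adds $(1-h^m)u^m$ to $R_{n,m}$. Let $f(u)$ be the image under $\epsilon$ of the substituted $\tau$. It is a Laurent polynomial in $u$, with $f(v_i/h)=\mathsf V_i^k\epsilon(\tau)$ and $f(w_l)=\mathsf U_l^k\epsilon(\tau)$. Consider the rational function
\[
\Psi(u)\coloneqq\prod_i\frac{[v_i/u]}{[v_i/hu]}\prod_l\frac{[w_l/hu]}{[w_l/u]}.
\]
Since $s-r=n$, its expansions at $u=0$ and $u=\infty$ are the images under $\epsilon$ of the first and second exponential terms in \eqref{eq:Y}, with their prefactors $h^{\mp n/2}$. By the residue theorem, $-[h]\,\epsilon(\sD_{n,k}\tau)$ is the sum of the residues of $\Psi f\,du/u$ on $\bC^\times$. The poles there are simple and lie at $u=v_i/h$ and $u=w_l$. Their residues are
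\[
-[h]\,\frac{\mathsf V_i^k\Delta}{\Delta}\,f(v_i/h)\qquad\text{and}\qquad[h]\,\frac{\mathsf U_l^k\Delta}{\Delta}\,f(w_l).\qedhere
\]
\end{proof}

For $k=1$, the right-hand side is the deformed Macdonald operator of \cite{SV} in the Schur case.
\end{para}

\begin{para}
Let $\inner{\tau}_n$ be the sum, over all configurations of level $n$, of the weight times the value of $\tau$. It lies in $\Bbbk[A^{\pm1}]((\fq))$ by Lemma~\ref{lem:limit}.

\begin{Proposition}\label{prop:shuffle}
For $n\ge0$, we have $\inner{\tau}_{n-1}=\inner{\sW_n^+\tau}_n$.
\end{Proposition}

\begin{proof}
Group the terms on both sides by their layer $L$ of charge $n$, and divide by the weight of the core. By Lemmas~\ref{lem:layers} and~\ref{lem:weights}, the two contributions are
\[
\Delta^{-1}\prod_l(1-z_n\mathsf U_l)\big(\Delta\,\epsilon(\tau)\big)\qquad\text{and}\qquad\Delta^{-1}\prod_i(1-z_n\mathsf V_i)\big(\Delta\,\epsilon(\sW_n^+\tau)\big).
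\]
The shifts commute with each other. So exponentiating Lemma~\ref{lem:residue} gives
\[
\Delta\,\epsilon(\sW_n^+\tau)=\frac{\prod_l(1-z_n\mathsf U_l)}{\prod_i(1-z_n\mathsf V_i)}\big(\Delta\,\epsilon(\tau)\big)
\]
as power series in $z_n$, and the two contributions agree.
\end{proof}

For $\tau=1$, the identity attached to a single layer is a trigonometric case of the transformation of Kajihara and Noumi \cite{KN}, who also work with the Cauchy determinant.
\end{para}

\begin{para}\label{par:other-side}
We can now prove Theorem~\ref{thm:local}. By Proposition~\ref{prop:shuffle},
\[
\inner{\tau}_{-1}=\inner{\sW_n^+\cdots\sW_1^+\sW_0^+\tau}_n\qquad\text{for all }n\ge0.
\]
By Lemma~\ref{lem:limit}, the functionals $\inner{-}_n$ and $\inner{-}_+$ agree modulo $\fq^{\nu_0+n+1}$. Letting $n\to\infty$ gives $\inner{\tau}_{-1}=\inner{\sW^+\tau}_+$.

Now exchange $a\leftrightarrow b$, reverse the sign of the charge, and invert $A$. This exchanges $U^+$ with $U^-$, and by Lemma~\ref{lem:euler} it is compatible with weights. It turns the configurations $(L_{-1},L_0)$ of level $-1$ into the configurations of level $0$. The same argument, started from level $0$, therefore gives
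\[
\inner{\tau}_{-1}=\inner{\cdots\sW_2^-\sW_1^-\tau}_-=\inner{\sW^-\tau}_-.
\]
The finiteness claim is Lemma~\ref{lem:limit} and its mirror image. \qed
\end{para}

\subsection{Toric $3$-folds}

\begin{para}
We first deduce Theorem~\ref{thm:four}. Let $\sDT^\pm_\vl(A)$ be defined like $\sRR^\pm_\vl(A)$, but with DT vertices. The main theorem of \cite{KLT1} says that the K-theoretic DT vertex is the PT vertex times the DT vertex without legs. Hence $\widetilde\sRR{}^\pm_\vl=\sDT^\pm_\vl/\sDT^\pm_\varnothing$.

By definition \cite[Section~4]{MNOP1}, the vertex and edge characters of $\cI\in\fI^\pm$ add up to $T_\circ^\pm-\chi(\cI,\cI)$, where
\[
T_\circ^+=\chi(\cO,\cO)-\sum_{i,j}\frac{F_{\lambda_{ij}}(y,z)}{1-x},\qquad T_\circ^-=\chi(\cO,\cO)-\sum_{i,j}\frac{F_{\lambda_{ij}}(xy,z/x)}{1-x}.
\]
This sum is a Laurent polynomial without constant term, by loc.\ cit., and so is $T_\circ^+-T_\circ^-$. Boxes are counted after subtracting a half-line for each box of each leg. That is, one uses
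\[
O_m^\pm\coloneqq\chi(\cO(m))-\sum_{i,j}\ \sum_{(\rho,\sigma)\in\lambda_{ij}}\ \sum_{k,l}a_{i'}^\rho b_{j'}^\sigma a_i^kb_j^l,\qquad m=-1,0,
\]
where $\rho+k-\sigma-l=m$, and where $l\ge0$ for $O_m^+$ while $k\ge0$ for $O_m^-$. For these $m$, the character $\chi(\cO(m))$ is the same on $U^+$ and $U^-$.

In the regularization $(O^\pm,T^\pm_\circ)$, the sum $\inner{1}_\pm$ is $\sDT^\pm_\vl(A^{\pm1})$. Each box $(\rho,\sigma)$ contributes $m+\sigma-\rho$ to $\rk(O_m^+-O_m^-)$. So weights in the first regularization are $\prod\varphi_{ij}$ times weights in the second. Theorem~\ref{thm:local} with $\tau=1$ now gives, as in Corollary~\ref{cor:away},
\[
\frac{\sDT^+_\vl(A)}{\sZ(A)}=\prod_{i,j}\varphi_{ij}\cdot\frac{\sDT^-_\vl(A^{-1})}{\sZ(A^{-1})}.
\]
The left side contains no negative power of $A$, and the right side no power above $\sum|\lambda_{ij}|$. For $\vl=\varnothing$, both sides are therefore independent of $A$. Dividing by this case proves Theorem~\ref{thm:four}. \qed
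\end{para}

\begin{para}
Next we prove Theorem~\ref{thm:main} in type (T). The two charts meeting $C^\pm$ form a copy of $U^\pm$, and the other charts are common to $X^+$ and $X^-$. Group the fixed points of all Hilbert schemes by their restriction $\cI^\circ$ to $X^+\setminus C^+=X^-\setminus C^-$. This restriction determines four legs $\vl$, and its extensions to $X^\pm$ are indexed by $\fI^\pm$.

Fix $\cI^\circ$. By localization and Lemma~\ref{lem:euler}, $T^\vir=T_\circ-\Xi$, where $T_\circ$ is $\chi(U^\pm,\cO)$ plus the contributions of the other charts. It is the same on both sides. Together with any state $(O_{-1},O_0)$ it is a regularization, by \cite[Section~4]{MNOP1}.

Let $\gamma\in K_\sT(X^+)$, and write $\gamma|_{U^+}=g_{-1}\cO(-1)+g_0\cO$. Then $\Phi\gamma|_{U^-}$ has the same coefficients, and $\Phi\gamma=\gamma$ on the other charts. So $\chi(X^+,\cI\otimes\gamma)$ and $\chi(X^-,\cI\otimes\Phi\gamma)$ are the same function
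\[
g_{-1}J_{-1}+g_0J_0+g_\circ
\]
of the state, for some $g_\circ\in\Bbbk$. This defines homomorphisms $\bD(X^\pm)\to\bD$, which are compatible with $\Phi$ and intertwine the operators $\sD^\pm_{n,k}$.

We also have $\chi(X^+,\gamma)=\chi(X^-,\Phi\gamma)$, and $\Phi$ preserves rank and first Chern class. Since
\[
\rk\big(\chi(\gamma)-\chi(\cI\otimes\gamma)\big)=\rk(\gamma)\,\chi(\cO_Z)+c_1(\gamma)\cdot[Z],
\]
the monomial $\fq^{\chi(\cO_Z)}Q^{[Z]}$ is $\fq^\nu A^d$ times a monomial which depends only on $\cI^\circ$ and is the same on both sides. So Theorem~\ref{thm:local} proves the formula for each $\cI^\circ$ separately.

Finally, fix a coset $\beta+\bZ[C^+]$. By \eqref{eq:H}, there are finitely many choices for the partitions on the edges other than $C^\pm$. For each choice, and each vertex outside $U^\pm$, only finitely many box configurations have size below a given bound. With the finiteness in Theorem~\ref{thm:local}, this gives the finiteness claim and justifies summing over $\cI^\circ$. \qed
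\end{para}

\section{Non-toric $3$-folds}\label{sec:nontoric}

\subsection{Degeneration}

\begin{para}
We recall the degeneration formula of Li and Wu \cite{LW}; see also \cite{MNOP2,MPT}. Let $V$ be a smooth projective $3$-fold and $D\subset V$ a smooth divisor. The relative Hilbert scheme $\Hilb(V/D,\beta,\nu)$ is a proper Deligne--Mumford stack, and for fixed $\beta$ it is empty when $\nu\ll0$. It has a virtual class and a map $\ev$ to $\Hilb^N(D)$, where $N=\beta\cdot D$.

Let $\cX\to\bA^1$ be a projective family with smooth total space, whose only singular fiber is a transverse union $V_1\cup_DV_2$. The Hilbert schemes of the smooth fibers extend to a proper family. In this family, the virtual class specializes to the sum, over splittings of $\beta$ and of $\nu=\nu_1+\nu_2-N$, of
\[
[\Hilb(V_1/D,\beta_1,\nu_1)]^\vir\times[\Hilb(V_2/D,\beta_2,\nu_2)]^\vir
\]
restricted along the diagonal of $\Hilb^N(D)$. All of this is equivariant for a torus acting along the fibers.
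\end{para}

\begin{para}
On all these spaces, the universal ideal sheaf is perfect and transverse to $D$. So we can define the class $T\coloneqq\chi(\cO,\cO)-\chi(\cI,\cI)$, and descendents, by the same formulas as before. Set
\[
\inner{\tau}_{V/D,N}\coloneqq\sum_{\beta\cdot D=N}\sum_\nu\fq^\nu Q^\beta\ev_*\Big(\Ahat(T)\ch(\tau)\cap[\Hilb(V/D,\beta,\nu)]^\vir\Big).
\]
On the special fiber, the Mayer--Vietoris sequence gives $T=T_1+T_2-T\Hilb^N(D)$. For $\gamma\in K_\sT(\cX)$, it gives
\[
\chi(\cI\otimes\gamma)=\big(\chi(V_1,\cI\otimes\gamma)-\chi(D,\cI\otimes\gamma)\big)+\chi(V_2,\cI\otimes\gamma).
\]
Accordingly, write $p_m(\gamma)\mapsto p_m(\gamma)\otimes1+1\otimes p_m(\gamma|_{V_2})$, where the first factor is realized with the term on $D$ subtracted. Extend this multiplicatively to $\tau\mapsto\sum\tau'\otimes\tau''$. Then on a smooth fiber $X$,
\begin{equation}\label{eq:degeneration}
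\inner{\tau}_X=\sum_N\sum\Big(\inner{\tau'}_{V_1/D,N},\ \inner{\tau''}_{V_2/D,N}\Big),\qquad(\xi,\zeta)\coloneqq\fq^{-N}\int_{\Hilb^N(D)}\frac{\xi\,\zeta}{\Ahat(T\Hilb^N(D))}.
\end{equation}
Here curve classes are recorded by their degrees on line bundles on $\cX$.
\end{para}

\begin{para}
Let $X^\pm$ be of type (P), and let $\cX^\pm\coloneqq\Bl_{C^\pm\times0}(X^\pm\times\bA^1)$. The special fiber is $\widetilde X\cup_DY^\pm$, where
\[
Y^\pm\coloneqq\bP_{C^\pm}\big(\cO(-1)^{\oplus2}\oplus\cO\big)=U^\pm\sqcup D
\]
is toric, and $D\subset Y^\pm$ has normal bundle $\cO(1,1)$. The torus $\sT$ acts on the normal bundle of $C^+$ through a maximal torus of its automorphism group. So we may assume it acts on $Y^\pm$ through their common torus $(\bC^\times)^3$.

Let $\cC^\pm\subset\cX^\pm$ be the proper transform of $C^\pm\times\bA^1$. It is disjoint from $\widetilde X$ and meets $Y^\pm$ transversally in the zero section. The blow-up of $\cX^\pm$ along $\cC^\pm$ is $\Bl_{D\times0}(\widetilde X\times\bA^1)$, because each is the blow-up of $X^\pm\times\bA^1$ along the product of the ideals of $C^\pm\times\bA^1$ and $C^\pm\times0$. So $\cX^+\dashrightarrow\cX^-$ is a family of flops, and it is an isomorphism near $\widetilde X$. By base change, the corresponding map $\Phi$ commutes with restriction to $X^\pm$ and to $Y^\pm$, and it does not change restrictions to $\widetilde X$. The same holds for proper transforms of line bundles.

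Spread the sheaves $\cS_n$ out along $\cC^\pm$. This defines $\sW^\pm$ on descendents of classes on $\cX^\pm$, compatibly with restriction to $X^\pm$. The classes $\cS_n^\vee$ vanish on $\widetilde X$, and the substitution in Section~\ref{par:operators} only involves the restriction of $\gamma$ to $\cC^\pm$. Therefore
\[
\sW^+\tau\mapsto\sum\tau'\otimes\sW^+\tau'',\qquad\sW^-\Phi\tau\mapsto\sum\tau'\otimes\sW^-\Phi\tau''.
\]
\end{para}

\begin{para}
Before substituting these into \eqref{eq:degeneration}, we check convergence.

\begin{Lemma}\label{lem:bounded}
For given $N$ and $M$, only finitely many $\Hilb(Y^\pm/D,\beta,\nu)$ with $\beta\cdot D=N$ and $\nu\le M$ are non-empty. The finiteness claim of Theorem~\ref{thm:main} holds in type {\rm(P)}.
\end{Lemma}

\begin{proof}
A non-empty relative Hilbert scheme of $Y^\pm$ contains a point $Z$ fixed by $(\bC^\times)^3$. On $U^\pm$, its ideal lies in $\fI^\pm$ for some $\vl$ of total size at most $N$. Replace this ideal by the one defined by $\cJ$, leaving $Z$ unchanged away from $C^\pm$. The class of the resulting $Z'$ is an effective combination of the four legs and the two rulings of $D$, each of which has degree $1$ on $D$. So there are finitely many possibilities for this class, and $\chi(\cO_{Z'})$ is bounded below. Thus $\chi(\cO_Z)-\chi(\cO_{Z'})$ is bounded above. By Theorem~\ref{thm:local}, this leaves finitely many possibilities for the ideal on $U^\pm$, and hence for $(\beta,\nu)$.

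If $\Hilb(X^\pm,\beta,\nu)$ is non-empty, then by properness so are both relative Hilbert schemes for some splitting. The pullback of $H$ has degree zero on all curves in $Y^\pm$. So \eqref{eq:H} gives $\widetilde H\cdot\beta_1+\ell N=H\cdot\beta$. For $\beta$ in a fixed coset, this leaves finitely many $\beta_1$ and $N$. Then $\nu_1$ is bounded below, and the first claim applies to $(\beta_2,\nu_2)$.
\end{proof}

Lift classes from $X^+$ to $\cX^+$ by pullback. Then each $\tau''$ lies in the subalgebra $\bD_C\subset\bD(Y^+)$ generated by descendents of classes pulled back along $Y^+\to C^+$. For $\tau\in\bD_C$, set
\[
\cE_N(\tau)\coloneqq\inner{\sW^+\tau}_{Y^+/D,N}-\inner{\sW^-\Phi\tau}_{Y^-/D,N}.
\]
Subtracting the two degeneration formulas gives, for all $\tau\in\bD(X^+)$,
\begin{equation}\label{eq:error}
\inner{\sW^+\tau}_{X^+}-\inner{\sW^-\Phi\tau}_{X^-}=\sum_N\sum\Big(\inner{\tau'}_{\widetilde X/D,N},\ \cE_N(\tau'')\Big).
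\end{equation}
\end{para}

\subsection{The local model}

\begin{para}
By \eqref{eq:error}, the following completes the proof of Theorem~\ref{thm:main}.

\begin{Proposition}
We have $\cE_N(\tau)=0$ for all $N$ and all $\tau\in\bD_C$.
\end{Proposition}

The proof recovers relative invariants from absolute descendent invariants by a triangular system, in the manner of \cite{MP}.

\begin{proof}
It suffices to treat $\sT=(\bC^\times)^3$. Indeed, $\cE_N(\tau)$ is defined without localization, and the operators $\sD_{n,k}$ are compatible with restriction of the torus by the divisibility noted after \eqref{eq:Y}. We use induction on $N$ and, for fixed $N$, on the degree of $\tau$ as a polynomial in the generators.

Apply \eqref{eq:error} to $X^\pm=Y^\pm$. Its left side vanishes, since $Y^\pm$ is also of type (T). Now $\widetilde X$ is a $\bP^1$-bundle over $\bP^1\times\bP^1$. It has two disjoint sections: the exceptional divisor $D$, and the divisor $D_\infty$ at infinity. Their difference $D_\infty-D$ is the pullback of the ample class $\cO(1,1)$. So a curve class $\beta_1$ in $\widetilde X$ with $\beta_1\cdot D_\infty=N$ has $\beta_1\cdot D\le N$, with equality only if $\beta_1$ is $N$ times the fiber class $F$.

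Let $\xi$ be any polynomial in the $p_m(\cO_x)$, where $x$ runs over the four fixed points of $D_\infty$. The lifts of the $\cO_x$ vanish on the second component of the special fiber. So the insertion $\xi\tau$ splits as $\xi\otimes\tau$ plus terms whose second factor has lower degree than $\tau$. Take the part of \eqref{eq:error} for $\xi\tau$ with $\beta\cdot D_\infty=N$. By induction, all that remains is
\begin{equation}\label{eq:triangular}
\Big(\inner{\xi}_{\widetilde X/D,\ \beta_1=NF},\ \cE_N(\tau)\Big)=0.
\end{equation}

In class $NF$, the minimal value of $\nu$ is $N$. It is attained exactly by the subschemes pulled back from the base. So the corresponding relative Hilbert scheme is $\Hilb^N(D)$, which is smooth of the expected dimension $2N$. The lowest term in $\fq$ of the first argument of \eqref{eq:triangular} is therefore an invertible class times $\ch(\xi)$.

The fixed points of $\Hilb^N(D)$ are quadruples of partitions $(\mu_x)$. At such a point, $p_1(\cO_x)$ restricts to a non-zero constant times
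\[
1-(1-t_1)(1-t_2)\sum_{(\rho,\sigma)\in\mu_x}t_1^\rho t_2^\sigma,
\]
where $t_1,t_2$ are the coordinates of $D_\infty$ at $x$. These values separate the fixed points. By interpolation, the classes $\ch(\xi)$ span the localized equivariant cohomology of $\Hilb^N(D)$.

If $\cE_N(\tau)$ were non-zero, then by \eqref{eq:triangular} its lowest coefficient in $\fq$ would pair to zero with all of these classes. This is impossible, because the pairing is non-degenerate and the equivariant cohomology of $\Hilb^N(D)$ is torsion-free.
\end{proof}
\end{para}

\end{document}
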